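\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R^3}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ex}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Strict Tanaka theorem with optimal rate]{A Strict Tanaka Theorem with Optimal Rate for Inelastic Maxwell Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In self-similar variables, the homogeneous Boltzmann equation for elastic or inelastic Maxwell molecules does not increase the Wasserstein distance $W_2$. We prove that, up to a constant factor, it contracts $W_p$ exponentially fast for every $p$ between $2$ and the tail exponent of the homogeneous cooling state, and we find the optimal rate. The result holds for all restitution coefficients, with or without angular cut-off, and for measure data with no regularity. We also determine the order in time of the Lipschitz constant of the flow in $W_p$ for data with different temperatures.
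\end{abstract}

\maketitle

\section{Introduction}

We study how fast two solutions of the space homogeneous Boltzmann equation
\begin{equation}\label{BE}
\frac{\partial f}{\partial t}=Q(f,f)
\end{equation}
for Maxwell molecules approach each other. The unknown $f(t)$ is a probability measure on $\R$, and
\[
(\varphi,Q(f,f))=\iiint\big\langle\varphi(v')-\varphi(v)\big\rangle\,d\beta(\theta)\,df(v)\,df(w),
\]
\[
v'=\frac{v+w}2+\frac{1-e}4(v-w)+\frac{1+e}4|v-w|\,\sigma .
\]
Here $0<e\le1$ is the restitution coefficient, and $\langle\cdot\rangle$ is the mean over the unit vectors $\sigma$ making an angle $\theta$ with $v-w$. The cross section $\beta$ is any positive measure on $(0,\pi]$ with
\begin{equation}\label{H}
\int\theta^2\,d\beta(\theta)<\infty,\qquad\beta\big((0,\pi)\big)>0 .
\end{equation}
The second condition only excludes purely head-on collisions. Up to a change of time, the constant cross section $d\beta=\frac12\sin\theta\,d\theta$ gives the model of Bobylev, Carrillo and Gamba \cite{BCG}.

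The mean velocity is conserved, and we take it to be zero. The temperature $\frac13\int|v|^2df$ decays like $\ex^{-\lambda_2t}$, where $\lambda_2=\frac{1-e^2}2\int\sin^2\frac\theta2\,d\beta$. The image $g(t)$ of $f(t)$ by $v\mapsto\ex^{\lambda_2t/2}v$ therefore has constant temperature and solves
\begin{equation}\label{SS}
\frac{\partial g}{\partial t}+\frac{\lambda_2}2\,\nabla\cdot(v\,g)=Q(g,g).
\end{equation}
We call a measure \emph{centered} if it has zero mean, and \emph{normalized} if it also has unit temperature. The normalized stationary solution $g_\infty$ of \eqref{SS} is the homogeneous cooling state. It is a Maxwellian if $e=1$. If $e<1$ it has a power-like tail, and its moments are finite only below a critical order $p_*$ \cite{EB,BoCe}.

Let $\PP_p$ be the set of probability measures with $|f|_p=(\int|v|^pdf)^{1/p}<\infty$, and let $W_p(f,g)$ be the infimum of $\|V-X\|_p=(\E|V-X|^p)^{1/p}$ over random vectors with laws $f$ and $g$. Tanaka \cite{Tan} proved that $W_2$ does not increase along \eqref{BE} when $e=1$. Bolley and Carrillo \cite{BC} extended his theorem to $e<1$. For centered solutions of \eqref{SS} their result reads
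\begin{equation}\label{tanaka}
W_2(g_1(t),g_2(t))\le W_2(g_1^0,g_2^0),
\end{equation}
and they deduced convergence to $g_\infty$ without a rate. Rousset \cite{Rou} estimated the dissipation in Tanaka's elastic coupling. He obtained algebraic rates under moment bounds, later used in \cite{CF}, and gave examples in which this coupling yields no strict contraction in $W_2$.

Exponential rates are known in other distances. Fourier-based metrics of order $2+\eps$ are strictly contracted for data with equal pressure tensors, and give exponential convergence to $g_\infty$ \cite{BCeT,BiCT}. Convergence in strong norms is proved for regular data in \cite{CCC,FPTT}. In the elastic case, the optimal rate in total variation is obtained in \cite{DR}, assuming a fourth moment and some decay of the Fourier transform. Interpolation turns such results into bounds in $W_p$, but with a loss in the rate and without Lipschitz dependence on the data. For one-dimensional Kac-like models, exponential convergence to the steady state in $W_p$ is proved in \cite{BLM,BP} in terms of the spectral function of \cite{BCeG}. There the collisions are linear, which is not the case for $v'$ above.

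This leaves open whether the flow is a strict contraction for some Wasserstein distance, and at which rate. For the constant cross section our answer is the following. With $\alpha=(1+e)/2$, set
\[
\kappa_p=\frac1p\left(1-\frac2{p+2}\Big[\alpha^p+\frac{1-(1-\alpha)^{p+2}}{\alpha(2-\alpha)}\Big]\right)-\frac{1-e^2}8 ,
\]
which is positive exactly when $2<p<p_*$. For all such $p$ and all normalized data in $\PP_p$,
\begin{equation}\label{intro}
W_p(g_1(t),g_2(t))\le C(e,p)\,\min\big(|g_1^0|_p,|g_2^0|_p\big)\,\ex^{-\kappa_pt}\,W_p(g_1^0,g_2^0).
\end{equation}
Neither the rate nor the range of $p$ can be improved. To our knowledge \eqref{intro} is new, with any positive rate, even for $e=1$, where $p_*=\infty$ and $\kappa_p=\frac{p-2}{p(p+2)}$. For a general cross section the optimal rate is the smaller of the analogue of $\kappa_p$ and the relaxation rate $\nu$ of the pressure tensor (Theorems \ref{main} and \ref{opt}). When these two numbers coincide we lose a factor $1+t$. This never happens for elastic collisions, nor for cross sections which are non-increasing in the angle.

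As in the Eulerian calculus of \cite{OW}, we differentiate the flow along a curve of initial data. A particle then carries a velocity $V$ and a perturbation $Z$, and $W_p$ is controlled by $\E[Z\,|\,V]$. The key fact, proved in Section \ref{sec-lin}, is that the flux $\E[Z;V\in dv]$ obeys a closed Fourier identity of Bobylev's type. Section \ref{sec-lip} bounds $Z$ by an inequality of Povzner's type and extends \eqref{tanaka} to every $p\ge1$. In Section \ref{sec-strict} we use the Fourier identity to show that the remainder in this inequality decays faster than its main term, which gives the exact rate. Section \ref{sec-nocut} removes the cut-off and Section \ref{sec-opt} proves optimality. A regularization lemma is left to the appendix.

\section{The linearized gain operator}\label{sec-lin}

\subsection{The rates}

Define the following functions of $\theta$:
\[
x=\alpha\sin^2\frac\theta2,\qquad y=\frac\alpha2\sin\theta,\qquad a=\sqrt{(1-x)^2+y^2},\qquad b=\sqrt{x^2+y^2}.
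\]
Then $b^2=\alpha x$ and $1-a^2=(2-\alpha)x$, so that $a^2+b^2\le1$. We set
\begin{equation}\label{rates}
\lambda_p=\int(1-a^p-b^p)\,d\beta,\qquad\kappa_p=\frac{\lambda_p}p-\frac{\lambda_2}2,\qquad\nu=3\int y^2\,d\beta .
\end{equation}
This agrees with the introduction. Without cut-off, $\kappa_p$ may be $-\infty$ for $p<2$.

If $e=1$, replacing $\theta$ by $\pi-\theta$ exchanges the two outgoing particles and changes neither $Q(f,f)$ nor \eqref{rates}. In that case we may and do assume that $\beta$ is carried by $(0,\pi/2]$. Thus $a\ge1-x$ is always bounded below by a positive constant.

\begin{lemma}\label{lem-rates}
There is $p_*\in(3,\infty]$, infinite if and only if $e=1$, such that $\kappa_p>0$ for $2<p<p_*$ and $\kappa_p<0$ for $1\le p<2$ and for $p>p_*$. Moreover, if $2<p<p_*$ and $r=\min(p,3)$, then
\begin{equation}\label{gaps}
r\kappa_r>\kappa_p,\qquad 2\kappa_p<\int b^2\,d\beta .
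\end{equation}
Finally $\kappa_p<\nu$ if $e=1$, or if $\beta$ has a non-increasing density with respect to $\sin\theta\,d\theta$.
\end{lemma}

\begin{proof}
The function $p\mapsto p\kappa_p$ is strictly concave and vanishes at $2$. The function $\phi(s)=s^2/2-s^3/3$ increases on $[0,1]$ and satisfies $\phi(s)+\phi(1-s)=1/6$. Since $a+b\ge1$, strictly for $\theta<\pi$, we get $\kappa_3=\int(\phi(a)+\phi(b)-1/6)\,d\beta>0$. If $e=1$ then $\kappa_p=\lambda_p/p>0$ for all $p>2$. If $e<1$ then $\kappa_p\to-\lambda_2/2<0$ as $p\to\infty$, by dominated convergence. This gives $p_*$.

The first inequality in \eqref{gaps} is clear for $p\le3$. For $p>3$, concavity gives $3\kappa_3\ge p\kappa_p/(p-2)$. The second one follows from $(1-a^p)/p\le(1-a^2)/2$. Lastly, with $X=\sin^2\frac\theta2$, we have $2\nu-\int b^2d\beta=\alpha^2\int X(5-6X)\,d\beta$. This is nonnegative if $\beta$ is carried by $\{X\le1/2\}$. It is also nonnegative if $\beta$ has a non-increasing density with respect to $dX=\frac12\sin\theta\,d\theta$, because $\int_0^1X(5-6X)\,dX>0$.
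\end{proof}

Until Section \ref{sec-nocut} the proofs are written for a finite measure $\beta$, but the constants never involve its total mass. They depend on $\beta$ only through an upper bound on $\int\theta^2d\beta$, its restriction to a fixed interval $[\theta_0,\pi]$, and the margins in finitely many strict inequalities between the numbers in \eqref{rates}.

\subsection{One collision}

Let $u=v-w$ and $n=u/|u|$, where $n$ is any fixed unit vector if $u=0$. Write $\sigma=n\cos\theta+\omega\sin\theta$, with $\omega$ uniform on the unit circle orthogonal to $n$, and let
\[
J=\omega\otimes n-n\otimes\omega,\qquad A=(1-x)I+yJ,\qquad B=xI-yJ .
\]
The matrix $J$ is antisymmetric and $-J^2$ is the orthogonal projection on the plane $(n,\omega)$. Hence $\|A\|=|An|=a$ and $\|B\|=|Bn|=b$. One checks that $v'=Av+Bw$. We attach perturbations $z,z_*\in\R$ to the two particles and use the collision rule
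\begin{equation}\label{rule}
v'=Av+Bw,\qquad z'=Az+Bz_* .
\end{equation}
This is the derivative of the parallel coupling of \cite{Tan,Rou}. The same matrices appear in the Fisher information estimates of \cite{Vil,CCC}.

For $k\in\R$, let $\tilde n,\tilde\omega,\tilde J,\tilde A,\tilde B$ be the same objects built on $k$ instead of $u$. The brackets $\langle\cdot\rangle$ denote the mean over $\omega$ or $\tilde\omega$, the angle $\theta$ being fixed.

\begin{lemma}\label{lem-coll}
Let $\zeta=z-z_*$, $\bar z=(1-x)z+xz_*$ and $\bar v=(1-x)v+xw$. Then $\langle z'\rangle=\bar z$ and
\begin{align}
\langle|z'|^2\rangle&\le|\bar z|^2+y^2|\zeta|^2,\label{c2}\\
\langle z'\otimes v'\rangle&=\bar z\otimes\bar v+\tfrac12y^2\big[(u\cdot\zeta)I-u\otimes\zeta\big],\label{cP}\\
\big\langle z'\,\ex^{-ik\cdot v'}\big\rangle&=\big\langle(\tilde A^Tz+\tilde B^Tz_*)\,\ex^{-i\tilde Ak\cdot v-i\tilde Bk\cdot w}\big\rangle.\label{cF}
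\end{align}
Identity \eqref{cF} also holds with both vector factors replaced by $1$. Moreover, for $p>2$,
\begin{equation}\label{cp}
\langle|z'|^p\rangle\le a^p|z|^p+b^p|z_*|^p+C_p\,x\,\big(|z|^{p-1}|z_*|+|z|^{p-2}|z_*|^2+|z||z_*|^{p-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $v'=\bar v+y|u|\omega$ and $z'=\bar z+yJ\zeta$. So \eqref{c2} and \eqref{cP} follow from $\langle\omega\rangle=0$, $\|J\|=1$ and $\langle\omega\otimes\omega\rangle=\frac12(I-n\otimes n)$.

For \eqref{cF}, observe that
\[
\tilde Ak\cdot v+\tilde Bk\cdot w=k\cdot\bar v+y|k|\,u\cdot\tilde\omega,\qquad\tilde A^Tz+\tilde B^Tz_*=\bar z-y\tilde J\zeta .
\]
Let $F=\exp(-iy|u|\,k\cdot\omega)$ and $\tilde F=\exp(-iy|k|\,u\cdot\tilde\omega)$. Following Bobylev \cite{Bob}, we take for $\tilde\omega$ the image of $\omega$ by the reflection exchanging $n$ and $\tilde n$. Then $F=\tilde F$, which is the scalar identity. By symmetry, $\langle\omega F\rangle=c\,(\tilde n-(n\cdot\tilde n)n)$ for some complex number $c$. Applying the reflection gives $\langle\tilde\omega\tilde F\rangle=c\,(n-(n\cdot\tilde n)\tilde n)$. Therefore
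\[
\langle JF\rangle=c\,(\tilde n\otimes n-n\otimes\tilde n)=-\langle\tilde J\tilde F\rangle,
\]
which proves \eqref{cF}.

For \eqref{cp} we use
\[
|X+Y|^p\le|X|^p+|Y|^p+p|X|^{p-2}X\cdot Y+C_p\big(|X|^{p-2}|Y|^2+\mathbf 1_{p>3}|X||Y|^{p-1}\big).
\]
If $|Y|\le|X|$ this is Taylor's formula. If $|X|\le|Y|$ it follows from $|X+Y|^p\le|Y|^p+C_p|X||Y|^{p-1}$, since then $|X||Y|^{p-1}\le|X|^{p-2}|Y|^2$ for $p\le3$. Take $X=Az$ and $Y=Bz_*$. As $b^2\le x$, only the term $|Az|^{p-2}z\cdot A^TBz_*$ needs attention. The factor $|Az|^2=(1-x)^2|z|^2+y^2|Jz|^2$ is even in $\omega$, and
\[
A^TB=x(1-x)I+y^2J^2-yJ .
\]
The odd part $-yJ$ does not contribute to the mean, and the even part has norm at most $x$.
\end{proof}

\subsection{Fluxes along the flow}

We use the representation of Wild and McKean \cite{Wild,McK}. Grow a binary tree from its root during a time $t$. Each branch splits into a left and a right branch at rate $\beta((0,\pi])$, and each node receives an independent angle with law proportional to $\beta$. Conditioning on the first node shows the following, for functions $\phi_1,\phi_2\ge0$ of the angle. If each leaf is given the product of $\phi_1$ over the left turns and of $\phi_2$ over the right turns leading to it, then the sum over the leaves has mean
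\begin{equation}\label{many}
\exp\Big(t\int(\phi_1+\phi_2-1)\,d\beta\Big).
\end{equation}
The \emph{weight} $\ell_i$ of the leaf $i$ is $\ex^{\lambda_2t/2}$ times this product for $(\phi_1,\phi_2)=(a,b)$. Thus
\begin{equation}\label{weights}
\E\sum_i\ell_i^p=\ex^{-p\kappa_pt},\qquad\sum_i\ell_i^2\le\ex^{\lambda_2t}.
\end{equation}

Put independent copies of a centered pair $(V,Z)$ on the leaves. Apply \eqref{rule} at each node, with independent azimuths and with the left branch as $(v,z)$. Multiply the result at the root by $\ex^{\lambda_2t/2}$ and call it $(V(t),Z(t))$. This pair is centered, and the law $g(t)$ of $V(t)$ solves \eqref{SS}. Before rescaling, the law of the pair solves the Boltzmann equation with collision rule \eqref{rule}.

A \emph{flux} over a probability measure $g$ is an $\R$-valued measure $j=h\,g$, and we write $\|j\|_p=\|h\|_{L^p(g)}$. It is centered if $j(\R)=0$. The flux of a pair $(V,Z)$ is $\E[Z;V\in dv]$. Its density is $\E[Z\,|\,V=v]$, so $\|j\|_p\le\|Z\|_p$, with equality for $Z=h(V)$. We write $\hat j(k)=\int\ex^{-ik\cdot v}dj$.

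\begin{proposition}\label{prop-tree}
Fix the tree and its angles. Let the leaves carry independent pairs with velocity laws $g_i$ and fluxes $j_i$. Then the velocity law and the flux at the root have Fourier transforms
\begin{equation}\label{tree}
\Big\langle\prod_i\hat g_i(k_i)\Big\rangle\qquad\text{and}\qquad\Big\langle\sum_iM_i^T\,\hat j_i(k_i)\prod_{m\ne i}\hat g_m(k_m)\Big\rangle .
\end{equation}
Here $\ex^{\lambda_2t/2}k$ is sent down the tree, a vector $k'$ splitting into $\tilde Ak'$ and $\tilde Bk'$ at each node, and $k_i=M_ik$ is the vector reaching the leaf $i$. The brackets denote the mean over all azimuths, and $|k_i|=\ell_i|k|$, $\|M_i\|\le\ell_i$.
\end{proposition}

\begin{proof}
Apply \eqref{cF} and its scalar version at the root, and argue by induction on the tree.
\end{proof}

In particular the flux of $(V(t),Z(t))$ depends only on $g(0)$ and on the initial flux, and is linear in the latter. Along a solution $g$ we thus obtain linear maps $U_{t,t'}$ from centered fluxes over $g(t')$ to centered fluxes over $g(t)$, with $U_{t,t'}U_{t',t''}=U_{t,t''}$. Since $k\cdot M_i^T\hat j_i=k_i\cdot\hat j_i$, they preserve divergence-free fluxes.

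The \emph{moment matrix} of a flux is $P=\int dj\otimes v$, that is, $\E[Z\otimes V]$. By \eqref{cP} it evolves according to
\begin{equation}\label{ODE}
\frac{dP}{dt}=-\frac\nu3\big(2P+P^T-(\tr P)I\big).
\end{equation}
So the trace is conserved, and a symmetric traceless matrix decays like $\ex^{-\nu t}$. Taking $Z=V$ shows that $\int v\otimes v\,dg(t)-I$ decays like $\ex^{-\nu t}$ for a normalized solution.

\begin{lemma}\label{lem-path}
Let $1\le p<\infty$, and let $(V_s)_{0\le s\le1}$ be a $C^1$ curve of centered random vectors in $L^p$. Let $g_s$ be the solution issued from the law of $V_s$, and let $j_s(t)$ be the flux at time $t$ issued from $(V_s,\partial_sV_s)$. Suppose that, for every $s$, $j_s(t)$ is the sum of a divergence-free flux and a flux with $\|\cdot\|_p\le K$. Then $W_p(g_0(t),g_1(t))\le K$.
\end{lemma}

\begin{proof}
At time $0$ we have $\partial_s\hat g_s=-ik\cdot\hat j_s$. Differentiating the first formula in \eqref{tree}, which is allowed since $\E\sum\ell_i<\infty$, gives the same identity at time $t$. Hence $\mu_s=g_s(t)$ satisfies
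\[
\Big|\int_0^1\!\!\int\partial_s\varphi\,d\mu_s\,ds\Big|\le K\,\|\nabla_v\varphi\|_{L^{p'}(d\mu_s\,ds)}\qquad\text{for all }\varphi\in C_c^\infty((0,1)\times\R).
\]
For $p=1$ we conclude by Kantorovich--Rubinstein duality. For $p>1$, the Hahn--Banach theorem provides a field $h_s$ of norm at most $K$ in $L^p(d\mu_s\,ds)$ with $\partial_s\mu_s+\nabla\cdot(h_s\mu_s)=0$. A weakly continuous solution of this equation in $\PP_p$ satisfies $W_p(\mu_0,\mu_1)\le\int_0^1\|h_s\|_{L^p(\mu_s)}ds$, by \cite[Theorem 8.3.1]{AGS}.
\end{proof}

\section{Lipschitz estimates in $W_p$}\label{sec-lip}

\begin{proposition}\label{prop-Z}
Let $Z$ be centered and $N_p(t)=\|Z(t)\|_p$. Then
\begin{align}
N_p(t)&\le2^{2/p-1}\,\ex^{-\kappa_pt}N_p(0)&&\text{if }1\le p\le2,\label{Z1}\\
N_p(t)&\le\ex^{-\kappa_pt}N_p(0)+C\,N_2(0)\int_0^t\ex^{-\kappa_ps}ds&&\text{if }p>2,\label{Z2}\\
N_p(t)&\le C(1+t)^{1/p}N_p(0)&&\text{if }p=p_*<\infty.\label{Z3}
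\end{align}
\end{proposition}

\begin{proof}
Consider one collision between independent pairs with centered perturbations $Z,Z_*$, not necessarily of the same law. Then $Z'$ is centered, $\E|Z'|\le a\,\E|Z|+b\,\E|Z_*|$, and $\E|Z'|^2\le a^2\E|Z|^2+b^2\E|Z_*|^2$ by \eqref{c2}.

Now fix the tree and its angles. Let $\xi_i$ be a random vector defined on the probability space of the leaf $i$, and give this leaf the perturbation $(\xi_i-\E\xi_i)/\ell_i$. The perturbation at the root is a linear function of $(\xi_i)$. By induction, this map has norm at most $2$ from $\ell^1(L^1)$ to $L^1$, and at most $1$ from $\ell^2(L^2)$ to $L^2$. Both bounds remain true for complex vectors. By the Riesz--Thorin theorem the norm from $\ell^p(L^p)$ to $L^p$ is at most $2^{2/p-1}$. Taking $\xi_i=\ell_iZ_i$ and using \eqref{weights} gives \eqref{Z1}. In particular $N_2(t)\le N_2(0)$.

For $p>2$, the moments $N_p$ are finite because $|Z(t)|\le\sum\ell_i|Z_i|$, and \eqref{cp} gives
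\begin{equation}\label{povz}
\frac d{dt}N_p^p\le-p\kappa_pN_p^p+C\big(\E|Z|^{p-1}\,\E|Z|+\E|Z|^{p-2}\,\E|Z|^2\big).
\end{equation}
The last term is at most $CN_p^{p-1}N_2$. Thus $N_p'\le-\kappa_pN_p+CN_2(0)$, which is \eqref{Z2}. If $p=p_*$, then $2<p-1<p_*$. The last term in \eqref{povz} is then at most $CN_{p-1}(t)^p\le CN_p(0)^p$ by \eqref{Z2}, and \eqref{Z3} follows.
\end{proof}

Apply Lemma \ref{lem-path} to $V_s=V+s(X-V)$, where $(V,X)$ is an optimal coupling for $W_p$. We obtain the following extension of \eqref{tanaka}, in which the temperatures may differ.

\begin{theorem}\label{thm-lip}
Let $1\le p<\infty$, and let $g_1,g_2$ solve \eqref{SS} with centered data in $\PP_p\cap\PP_2$. Then $W_p(g_1(t),g_2(t))\le L_p(t)\,W_p(g_1^0,g_2^0)$, where
\[
L_p(t)=\begin{cases}2^{2/p-1}\,\ex^{-\kappa_pt}&\text{if }1\le p\le2,\\ C&\text{if }2<p<p_*,\\ C(1+t)^{1/p}&\text{if }p=p_*,\\ C\,\ex^{-\kappa_pt}&\text{if }p>p_*,\end{cases}
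\]
and $C$ depends only on $e$, $\beta$ and $p$.
\end{theorem}

Let $2<p<p_*$. We record two consequences of \eqref{Z2}. Taking $Z=h(V)$ gives, for centered fluxes,
\begin{equation}\label{fluxp}
\|U_{t+s,t}\,j\|_p\le\ex^{-\kappa_ps}\|j\|_p+C\|j\|_2 .
\end{equation}
Taking $Z=V$ gives, for normalized solutions,
\begin{equation}\label{mom}
|g(t)|_p\le\ex^{-\kappa_pt}|g^0|_p+C_0 .
\end{equation}

\section{Strict contraction at equal temperatures}\label{sec-strict}

\begin{theorem}\label{main}
Let $0<e\le1$, let $\beta$ satisfy \eqref{H}, and let $2<p<p_*$. Set $\kappa=\min(\kappa_p,\nu)$ and suppose that $\kappa_p\neq\nu$. There is a constant $C$, depending only on $e$, $\beta$ and $p$, such that any two solutions of \eqref{SS} with normalized data in $\PP_p$ satisfy
\begin{equation}\label{eq-main}
W_p(g_1(t),g_2(t))\le C\,\min\big(|g_1^0|_p,|g_2^0|_p\big)\,\ex^{-\kappa t}\,W_p(g_1^0,g_2^0)
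\end{equation}
for all $t\ge0$. If $\kappa_p=\nu$, the same holds with $C(1+t)$ in place of $C$.
\end{theorem}

By Lemma \ref{lem-rates}, this contains \eqref{intro}. In the next two subsections $g$ is a normalized solution with $\sup_t|g(t)|_p\le M$, and the constants may also depend on $M$. We let $r=\min(p,3)$ and use the weak norm
\[
[j]=\sup_{k\ne0}\frac{|\hat j(k)|}{|k|^{r-1}} .
\]

\subsection{From the weak norm to the total variation}

\begin{lemma}\label{lem-smooth}
There are constants $\gamma>\kappa_p$, $K$ and $C$ such that, for all $t\ge1$, $L\ge0$ and every centered flux $j$ over $g(t)$,
\begin{equation}\label{LY}
\|U_{t+L,t}\,j\|_1\le C\ex^{-\gamma L}\|j\|_2+C\ex^{KL}[j].
\end{equation}
Moreover there are $T_0$ and $c>0$ such that, for each $t\ge T_0$, the measure $g(t)$ dominates $c$ times the Lebesgue measure on a ball of radius $c$, whose center we call $v_t$.
\end{lemma}

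\begin{proof}
By Proposition \ref{prop-minor} in the appendix, $g(t)\ge2\eta\rho$, where $0<\eta\le1/2$ is a constant and $\rho$ is a probability measure with $|\hat\rho(k)|\le C|k|^{-1/2}$. We realize $j$ by a splitting in the manner of \cite{Num}. With probability $\eta$ a leaf is \emph{marked}: its velocity has law $\rho$ and its perturbation is $0$. Otherwise its velocity has law $(g(t)-\eta\rho)/(1-\eta)$, and its perturbation is the density of $j$ with respect to $g(t)-\eta\rho$, evaluated at this velocity. The resulting pair has velocity law $g(t)$ and flux $j$. Since $g(t)-\eta\rho\ge g(t)/2$, its perturbation has $L^2$ norm at most $\sqrt2\,\|j\|_2$. Let $(V,Z)$ be the pair at the root of a tree of duration $L$. By \eqref{Z1},
\begin{equation}\label{Z22}
\|Z\|_2\le\sqrt2\,\|j\|_2 .
\end{equation}

By \eqref{gaps} and $b\le1$, we can fix $\theta_0>0$ such that $2\gamma:=\beta([\theta_0,\pi])>2\kappa_p$. Call a leaf \emph{principal} if all the right turns leading to it occur at nodes with angle at least $\theta_0$. The number of principal leaves is that of a Yule process with rate $2\gamma$. It is geometric, and takes each value with probability at most $\ex^{-2\gamma L}$. Let $G$ be the event that at least ten principal leaves are marked. Then
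\begin{equation}\label{PG}
\Pb(G^c)\le\ex^{-2\gamma L}\sum_{n\ge0}\Pb\big({\rm Binomial}(n,\eta)<10\big)=\frac{10}\eta\,\ex^{-2\gamma L}.
\end{equation}
By \eqref{many}, the sum $S$ of $\ell_i^{-5}$ over the principal leaves satisfies
\[
\E S\le\ex^{K_1L},\qquad K_1=\int(a^{-5}-1)\,d\beta+\int_{[\theta_0,\pi]}b^{-5}\,d\beta .
\]
On $G$, the product of $|\hat\rho(k_m)|$ over the marked leaves is at most $\min(1,CS|k|^{-5})$.

Let $g^G=\Pb(G,V\in dv)$ and $j^G=\E[Z;G,V\in dv]$. We apply \eqref{tree} conditionally on the tree and the marks. Marked leaves have zero flux, and the others have flux $j/(1-\eta)$. Hence every nonzero term in \eqref{tree} contains all the factors $\hat\rho(k_m)$. Also $|M_i^T\hat j(k_i)|\le\ell_i^r|k|^{r-1}[j]$, and $\sum\ell_i^r\le\ex^{3\lambda_2L/2}$ by \eqref{weights}. With $K_2=K_1+3\lambda_2/2$ we get
\begin{equation}\label{decay}
|\widehat{g^G}(k)|\le C\ex^{K_1L}(1+|k|)^{-5},\qquad|\widehat{j^G}(k)|\le C\ex^{K_2L}[j]\,(1+|k|)^{-3}.
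\end{equation}
In particular $j^G$ has a density in $L^2(dv)$, of norm at most $C\ex^{K_2L}[j]$. Using \eqref{Z22} and $\E|V|^2=3$, we find for every $R>0$
\begin{align*}
\|U_{t+L,t}\,j\|_1&\le\E[|Z|;G^c]+\E[|Z|;|V|>R]+|j^G|(\{|v|\le R\})\\
&\le C\|j\|_2\big(\Pb(G^c)^{1/2}+R^{-1}\big)+CR^{3/2}\ex^{K_2L}[j].
\end{align*}
The choice $R=\ex^{\gamma L}$ gives \eqref{LY}.

For the last statement, fix $L$ such that the right-hand side of \eqref{PG} is at most $1/2$, and let $T_0=L+1$. By \eqref{decay}, $g^G\le g(t+L)$ has a density with bounded Lipschitz constant. Its mass in $\{|v|\le4\}$ is at least $\frac12-\frac3{16}$. So this density is bounded below on a ball of fixed radius.
\end{proof}

\subsection{Decay of fluxes}

\begin{proposition}\label{prop-free}
If $j$ is a centered flux over $g(t')$ with zero moment matrix, then
\[
\|U_{t,t'}\,j\|_p\le C\ex^{-\kappa_p(t-t')}\|j\|_p\qquad\text{for all }t\ge t'.
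\]
\end{proposition}

\begin{proof}
We may assume that $t'=0$ and $\|j\|_p=1$. Set $j(t)=U_{t,0}j$. By assumption $\hat j(k)=\int(\ex^{-ik\cdot v}-1+ik\cdot v)\,dj$. Since $(r-1)p'\le p$, H\"older's inequality gives $[j]\le2\int|v|^{r-1}d|j|\le C$. Then \eqref{tree} and \eqref{weights} yield
\[
[j(t)]\le C\ex^{-r\kappa_rt}.
\]

Let $Y(t)=\sup_{s\le t}\ex^{\kappa_ps}\|j(s)\|_p$. It is at least $1$, and it is bounded on bounded intervals by \eqref{fluxp}. By \eqref{gaps} we can fix $\delta\in(0,1/2]$ with $(1-\delta)r\kappa_r-\delta K>\kappa_p$. For $t\ge2$, apply \eqref{LY} between the times $(1-\delta)t$ and $t$:
\[
\|j(t)\|_1\le C\ex^{-\kappa_pt-\delta(\gamma-\kappa_p)t}\,Y(t)+C\ex^{\delta Kt-(1-\delta)r\kappa_rt}\le C\ex^{-(\kappa_p+\eps)t}\,Y(t)
\]
for some $\eps>0$. Interpolating between $L^1(g(t))$ and $L^p(g(t))$ gives
\[
\|j(t)\|_2\le C\ex^{-(\kappa_p+\eps')t}\,Y(t)
\]
for some $\eps'>0$. We insert this in \eqref{fluxp}, with $t=n\ge2$ an integer and $0\le s\le1$, and find
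\[
Y(n+1)\le(1+C\ex^{-\eps'n})\,Y(n).
\]
Hence $Y$ is bounded.
\end{proof}

It remains to handle the moment matrix. By \eqref{ODE} its antisymmetric part decays only at rate $\nu/3$, but this part can be carried by a divergence-free flux. Let $\Gamma(t)=\ex^{-\kappa t}$ if $\kappa_p\ne\nu$, and $\Gamma(t)=(1+t)\ex^{-\kappa t}$ otherwise.

\begin{proposition}\label{prop-gen}
Let $j$ be a centered flux over $g(0)$ whose moment matrix has zero trace. Then $U_{t,0}j$ is the sum of a divergence-free flux and a flux with $\|\cdot\|_p\le C\,\Gamma(t)\|j\|_p$.
\end{proposition}

\begin{proof}
For $t\le T_0$ this follows from \eqref{fluxp}. Fix a smooth radial function $\chi$, supported in the ball of radius $c$ of Lemma \ref{lem-smooth} centered at $0$, with $\int v\otimes v\,\chi(v)\,dv=I$. For a matrix $P$ and $t\ge T_0$, set
\[
\mathcal R_tP=P(v-v_t)\,\chi(v-v_t)\,dv .
\]
This is a centered flux over $g(t)$, with moment matrix $P$ and $\|\mathcal R_tP\|_p\le C|P|$. It is divergence-free if $P$ is antisymmetric.

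Let $P_0$ and $P_a$ be the symmetric and antisymmetric parts of the moment matrix of $U_{T_0,0}j$. Then $\tr P_0=0$ and $|P_0|+|P_a|\le C\|j\|_p$. The flux $U_{t,T_0}\mathcal R_{T_0}P_a$ is divergence-free, so it suffices to estimate the evolution of $j_0=U_{T_0,0}j-\mathcal R_{T_0}P_a$.

Let $t_n=T_0+n$ and $P_n=\ex^{-\nu n}P_0$, and define
\[
q_0=j_0-\mathcal R_{t_0}P_0,\qquad q_n=U_{t_n,t_{n-1}}\mathcal R_{t_{n-1}}P_{n-1}-\mathcal R_{t_n}P_n\quad(n\ge1).
\]
By \eqref{ODE} and \eqref{fluxp}, each $q_n$ is centered, has zero moment matrix, and satisfies $\|q_n\|_p\le C\ex^{-\nu n}\|j\|_p$. For $t_N\le t<t_{N+1}$ we have the telescoping identity
\[
U_{t,T_0}\,j_0=\sum_{n=0}^NU_{t,t_n}q_n+U_{t,t_N}\mathcal R_{t_N}P_N .
\]
Proposition \ref{prop-free} and \eqref{fluxp} now give
\begin{equation}\label{conv}
\|U_{t,T_0}\,j_0\|_p\le C\|j\|_p\sum_{n=0}^N\ex^{-\kappa_p(N-n)}\ex^{-\nu n}\le C\,\Gamma(t)\|j\|_p .
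\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $D(t)=W_p(g_1(t),g_2(t))$ and $D=D(0)$.

\medskip
{\bf Step 1.} Assume that $|g_1^0|_p$ and $|g_2^0|_p$ are at most $M_0=2+C_0$, with $C_0$ as in \eqref{mom}. Let $(V,X)$ be an optimal coupling of the data if $D\le1$, and an independent coupling if $D>1$. In both cases $\|X-V\|_p\le2M_0D$, and $Y_s=V+s(X-V)$ satisfies $\|Y_s\|_2\ge\sqrt3-1$. The curve
\[
V_s=\sqrt3\,Y_s/\|Y_s\|_2
\]
joins the two data through normalized laws, with $\|V_s\|_p\le C$ and $\|\partial_sV_s\|_p\le CD$. Moreover $\E\,\partial_sV_s=0$ and $\E[\partial_sV_s\cdot V_s]=0$. By \eqref{mom}, Proposition \ref{prop-gen} applies to each of the corresponding solutions, with the same $M$. Lemma \ref{lem-path} gives $D(t)\le C\,\Gamma(t)D$.

\medskip
{\bf Step 2.} In general, let $m=\min(|g_1^0|_p,|g_2^0|_p)\ge\sqrt3$, $R=\max(m,D)$ and $T=\kappa_p^{-1}\log R$. Both data satisfy $|g_i^0|_p\le2R$, so $|g_i(T)|_p\le M_0$ by \eqref{mom}. We claim that
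\[
D(t)\le Cm\,\ex^{-\kappa_pt}D\qquad\text{for }t\le T .
\]
Indeed $R\,\ex^{-\kappa_pt}\ge1$ for these times. If $R=m$, the claim follows from Theorem \ref{thm-lip}. If $R=D$, it follows from $D(t)\le|g_1(t)|_p+|g_2(t)|_p$ and \eqref{mom}. For $t\ge T$, Step 1 gives
\[
D(t)\le C\,\Gamma(t-T)D(T)\le Cm\,\Gamma(t-T)\,\ex^{-\kappa_pT}D\le Cm\,\Gamma(t)D .
\]
This proves the theorem for finite $\beta$. \qed

\begin{corollary}\label{cor}
Let $2<p<p_*$, and let $g_\infty$ be the homogeneous cooling state, that is, the unique normalized stationary solution of \eqref{SS} in $\PP_p$. Every normalized solution with $g^0\in\PP_p$ satisfies
\[
W_p(g(t),g_\infty)\le C\,\Gamma(t)\,W_p(g^0,g_\infty),
\]
with $C$ depending only on $e$, $\beta$ and $p$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $g$ and $g(\cdot+s)$. With \eqref{mom}, this shows that $g(t)$ is Cauchy for $W_p$ as $t\to\infty$. Its limit is normalized, and it is stationary by Theorem \ref{thm-lip}. Uniqueness and the estimate follow from Theorem \ref{main} with $g_2=g_\infty$.
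\end{proof}

\begin{remark}
For $e<1$, consider two solutions of \eqref{BE} with the same mean velocity and the same temperature $\Theta(t)$, where $\Theta(0)=1$. Inequality \eqref{tanaka} contracts their $W_2$ distance by the factor $\Theta(t)^{1/2}$, which is just the common shrinking of the velocities. Inequality \eqref{eq-main} contracts their $W_p$ distance by a multiple of $\Theta(t)^{1/2+\kappa/\lambda_2}$. This form does not depend on the time scale. It therefore applies to the model of \cite{BCG,BC}, in which $Q$ is multiplied by a constant times $\sqrt\Theta$.
\end{remark}

\section{Cross sections without cut-off}\label{sec-nocut}

Let $\beta$ satisfy \eqref{H}, and let $\beta_n$ be its restriction to $[1/n,\pi]$, with mass $\Lambda_n$. As usual \cite{TV,Qi}, the solution of \eqref{BE} with centered datum $f^0\in\PP_2$ is the limit of the solutions $f_n$ associated with $\beta_n$. We recall why this limit exists.

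Since $\langle v'-v\rangle=-xu$ and $|v'-v|=b|u|$, Taylor's formula gives, for independent centered $V,W$ with law $f$,
\[
\big|\E\langle\ex^{-ik\cdot V'}-\ex^{-ik\cdot V}\rangle\big|\le x\,\big|\E[k\cdot(V-W)(\ex^{-ik\cdot V}-1)]\big|+b^2|k|^2|f|_2^2\le Cx|k|^2|f|_2^2 .
\]
For $m>n$, let $d(t)=\sup_k|\hat f_m-\hat f_n|/|k|^2$. Duhamel's formula, the scalar version of \eqref{cF} and $a^2+b^2\le1$ give
\[
d(t)\le\int_0^t\ex^{-\Lambda_n(t-s)}\big(\Lambda_nd(s)+\eps_n\big)\,ds,\qquad\eps_n=C|f^0|_2^2\int_{(0,1/n)}x\,d\beta .
\]
Hence $d(t)\le\eps_nt$. So $f_n(t)$ converges weakly together with its moments of order at most two, that is, in $W_2$. By \eqref{tanaka} the limit flow is a semigroup.

The numbers \eqref{rates} for $\beta_n$ converge to those for $\beta$. As noted after Lemma \ref{lem-rates}, the constants in Sections \ref{sec-lip} and \ref{sec-strict} can then be chosen independent of $n$, for $n$ large. Two borderline cases need a word. For $p=p_*$, inequality \eqref{povz} gives \eqref{Z3} with an extra factor $\exp(|\kappa_p(\beta_n)|t)$, which tends to $1$. For $\kappa_p=\nu$, we bound the sum in \eqref{conv} by $N+1$ times its largest term, which is valid for every $n$.

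Since $W_p$ is lower semicontinuous under weak convergence, \eqref{mom} and Theorems \ref{thm-lip} and \ref{main} pass to the limit. Corollary \ref{cor} follows as before. All of them thus hold under the sole assumption \eqref{H}.

\section{Optimality}\label{sec-opt}

For a normalized $g_2^0\in\PP_p$, let
\[
\mathcal L_p(t,g_2^0)=\sup\frac{W_p(g_1(t),g_2(t))}{W_p(g_1^0,g_2^0)},
\]
the supremum being over all normalized $g_1^0\ne g_2^0$ in $\PP_p$.

\begin{theorem}\label{opt}
Let $\beta$ satisfy \eqref{H}.
\begin{enumerate}
\item[i)] For every $p>2$ and every normalized $g_2^0\in\PP_p$, there is $c>0$ such that
\[
\mathcal L_p(t,g_2^0)\ge\max\big(\ex^{-\kappa_pt},\,c\,\ex^{-\nu t}\big)\qquad\text{for all }t\ge0 .
\]
So the rate in Theorem \ref{main} and Corollary \ref{cor} is optimal, and there is no decay for $p\ge p_*$.
\item[ii)] Suppose that $\int\theta^qd\beta<\infty$ for some $q\in[1,2)$. Then $\inf_t\mathcal L_p(t,g_2^0)>0$ for $1\le p\le2$ and every normalized $g_2^0\in\PP_3$.
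\item[iii)] The function $L_p(t)$ in Theorem \ref{thm-lip} is optimal up to a factor independent of $t$. This holds for every $p\ge2$, and also for $1\le p<2$ if $\beta$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0<\eps\le1$, let $g^\eps$ be the solution whose datum gives mass $1-\eps$ to the origin and spreads mass $\eps$ uniformly on the sphere of radius $\sqrt{3/\eps}$. It is radial and normalized, and $|g^\eps(0)|_p^p=3^{p/2}\eps^{1-p/2}$. Let $\xi(t)$ be the first coordinate of a vector with law $g^\eps(t)$, so that $|g^\eps(t)|_p^p=(p+1)\E|\xi(t)|^p$.

Assume first that $\beta$ is finite. By \eqref{tree}, $\xi(t)$ has the law of $\sum\ell_i\xi_i$, where the $\xi_i$ are independent copies of $\xi(0)$. Hence $m(t)=\E|\xi(t)|^p$ satisfies
\begin{equation}\label{low}
m'=-p\kappa_pm+\int\E\big[|a\xi+b\xi'|^p-|a\xi|^p-|b\xi'|^p\big]\,d\beta,
\end{equation}
where $\xi'$ is an independent copy of $\xi=\xi(t)$. Let $p>2$. By symmetry and Jensen's inequality, $\E|a\xi+b\xi'|^p\ge\E(a^2\xi^2+b^2\xi'^2)^{p/2}$. So the integrand in \eqref{low} is nonnegative, and
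\begin{equation}\label{low1}
|g^\eps(t)|_p\ge\ex^{-\kappa_pt}|g^\eps(0)|_p .
\end{equation}
For $\eps=1$, we have $\E\xi^2=1$ and $\E|\xi|^3\le C$ by \eqref{mom}, because $p_*>3$. Thus $\Pb(|\xi|\ge1/2)\ge c$, and the integral in \eqref{low} is at least a positive constant. It follows that
\begin{equation}\label{low2}
|g^1(t)|_p^p\ge c\,\ex^{-p\kappa_pt}+c\int_0^t\ex^{-p\kappa_ps}ds .
\end{equation}
Both \eqref{low1} and \eqref{low2} extend to infinite $\beta$. Indeed, by \eqref{Z2}, the moments of order $p+1$ of the truncated solutions at time $t$ are bounded uniformly in the truncation.

i) By the triangle inequality and \eqref{low1},
\[
\mathcal L_p(t,g_2^0)\ge\frac{\ex^{-\kappa_pt}|g^\eps(0)|_p-|g_2(t)|_p}{|g^\eps(0)|_p+|g_2^0|_p},
\]
which tends to $\ex^{-\kappa_pt}$ as $\eps\to0$. Next, choose $g_1^0$ with a pressure tensor different from that of $g_2^0$. By \eqref{ODE}, the difference of the two tensors decays exactly like $\ex^{-\nu t}$. Its norm is at most $2\sqrt3\,W_2(g_1(t),g_2(t))$, and $W_2\le W_p$.

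ii) Here $\kappa_q$ is finite, and $|g^\eps(0)|_q\to0$ as $\eps\to0$. By Theorem \ref{thm-lip}, $g^\eps(t)\to\delta_0$ weakly. Hence $\liminf_\eps W_p(g^\eps(t),g_2(t))\ge|g_2(t)|_1$. This is bounded below uniformly in $t$, since $|g_2(t)|_2=\sqrt3$ and $|g_2(t)|_3$ is bounded. On the other hand $W_p(g^\eps(0),g_2^0)\le2\sqrt3$.

iii) We compare $g^\eps$ with the stationary solution $\delta_0$, so that the distance is $|g^\eps(t)|_p$. For $p\ge p_*$ we use \eqref{low2}. For $2\le p<p_*$ we use $|g^1(t)|_p\ge\sqrt3=|g^1(0)|_p$. For $p<2$, let $N$ be the number of leaves, and keep only the event that exactly one $\xi_i$ is nonzero. This gives
\[
\frac{m(t)}{m(0)}\ge\E\Big[(1-\eps)^{N-1}\sum_i\ell_i^p\Big],
\]
which tends to $\ex^{-p\kappa_pt}$ as $\eps\to0$.
\end{proof}

We do not know whether the factor $1+t$ is needed in Theorem \ref{main} when $\kappa_p=\nu$. By strict concavity of $p\kappa_p$, this concerns at most two values of $p$ for given $e$ and $\beta$.

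\section*{Appendix: A regular component of the solution}

We prove the lower bound used in Lemma \ref{lem-smooth}. The measure $\beta$ is finite but need not have a density, and the constants follow the convention of Section \ref{sec-lin}.

\begin{proposition}\label{prop-minor}
Let $p>2$, and let $g$ be a normalized solution with $\sup_t|g(t)|_p\le M$. There are constants $\eta\in(0,1/2]$ and $C$, depending on $g$ only through $M$, with the following property. For each $t\ge1$ there is a probability measure $\rho$ such that
\[
g(t)\ge2\eta\rho,\qquad|\hat\rho(k)|\le C|k|^{-1/2}.
\]
\end{proposition}

\begin{proof}
By a shift in time we may take $t=1$. We work with the unscaled solution $f$, which on $[0,1]$ differs from $g$ by a bounded dilation. Fix a compact interval $\mathcal I\subset(0,\pi)$ with $\beta(\mathcal I)>0$. On $\mathcal I$ we have $y\ge y_0>0$.

The nodes on the leftmost branch of the tree form a Poisson process with intensity $ds\,d\beta$ on $[0,1]\times(0,\pi]$. Let $\mathcal E$ be the event that at least two of them have their angle in $\mathcal I$. Its probability depends only on $\beta(\mathcal I)$. On $\mathcal E$, let $\mathsf n$ be the second such node from the root, and let $\tau$ be its depth.

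Condition on the leftmost branch down to $\mathsf n$, and on the subtrees attached to it above $\mathsf n$. The velocities $V,W$ entering $\mathsf n$ are then independent with law $f(1-\tau)$. We have $\E|V-W|^2\ge6\ex^{-\lambda_2}$ and $\|V-W\|_p\le2M$. By H\"older's inequality there is a constant $\delta>0$ such that $\Pb(|V-W|\ge\delta)\ge\delta$. Let $\rho_0\le f(1)$ be the law of the root velocity restricted to $\mathcal E\cap\{|V-W|\ge\delta\}$. Its mass is at least $2\eta:=\delta\,\Pb(\mathcal E)$. It remains to bound $\hat\rho_0$, since $\rho$ is obtained by normalizing and dilating $\rho_0$.

Given also $V$ and $W$, the velocity leaving $\mathsf n$ is uniform on a circle with radius $y|V-W|\ge y_0\delta$ and axis $n=(V-W)/|V-W|$. The Fourier transform of this law at $k'$ has modulus
\[
\big|J_0\big(y|V-W|\,|k'\times n|\big)\big|\le\big(y_0\delta\,|k'\times n|\big)^{-1/2},
\]
where $J_0$ is the Bessel function. We regard $\mathsf n$ as a leaf and use the first formula in \eqref{tree}, bounding the other factors by $1$. The vector reaching $\mathsf n$ has length at least $\ell|k|$, where $\ell$ is the product of $a$ over the whole leftmost branch. Call its direction $\varsigma$, and let $F(\varsigma)=|\varsigma\times n|^{-1/2}$. We claim that $\langle F(\varsigma)\rangle\le C$, uniformly in $k$, in $n$ and in the angles.

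Indeed, $\varsigma$ is obtained from $k/|k|$ by a walk on the unit sphere. Each step goes to a uniform point at angular distance $\psi$, where $\sin\psi=y/a$. Let $H_\psi$ be the corresponding averaging operator. These Markov operators commute, because they act as scalars on each space of spherical harmonics. One of the steps comes from the first node with angle in $\mathcal I$, and has $\sin\psi\ge y_0$. It thus suffices to bound $H_\psi F$ uniformly for this step. Given a unit vector $\varsigma_0$, choose a unit vector $n'$ orthogonal to both $\varsigma_0$ and $n$. For $\omega$ orthogonal to $\varsigma_0$,
\[
|(\varsigma_0\cos\psi+\omega\sin\psi)\times n|\ge|(\varsigma_0\cos\psi+\omega\sin\psi)\cdot n'|\ge y_0|\omega\cdot n'| .
\]
Hence $H_\psi F(\varsigma_0)\le y_0^{-1/2}\frac1{2\pi}\int_0^{2\pi}|\cos\phi|^{-1/2}d\phi$, which proves the claim. Finally,
\[
|\hat\rho_0(k)|\le C|k|^{-1/2}\,\E\,\ell^{-1/2}=C|k|^{-1/2}\exp\int(a^{-1/2}-1)\,d\beta,
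\]
and the last integral is at most $C\int\theta^2d\beta$.
\end{proof}

\end{document}
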